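\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\MM{\mathbb{M}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calF{\mathcal{F}}
\def\bV{\mathbf{V}}
\def\bx{\mathbf{x}}
\def\ux{\underline{x}}
\def\NP{\mathrm{NP}}
\def\IHP{\mathrm{IHP}}
\def\GNP{\mathrm{GNP}}
\def\Zar{\mathrm{Zar}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[The generic Newton polygon of a parallelotope]
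{A short proof of Ren's theorem on the generic Newton polygon of a parallelotope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a generic polynomial in characteristic $p$ whose polytope is an
$n$-dimensional parallelotope with denominator $D$. For $p>(n+4)D$, Ren found
infinitely many vertices of the Newton polygons attached to the
Artin--Schreier--Witt tower of $f$, and deduced the distribution of the slopes
of its $L$-functions. We give a short proof of both results, valid for every
$p>D$. A change of exponents turns the relevant minors of Dwork's matrix into
minors of an ordinary problem. The leading coefficient of each is a single
determinant of Artin--Hasse coefficients, which the differential equation of
the Artin--Hasse series makes triangular.
\end{abstract}

\subjclass[2010]{11T23 (primary), 11L07, 13F35 (secondary)}
\keywords{Artin--Schreier--Witt towers, $T$-adic exponential sums, generic
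Newton polygon, Artin--Hasse exponential}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We begin with the $L$-functions to be studied and the two theorems to be
proved. Fix a prime $p$ and linearly independent vectors
$\bV_1,\dots,\bV_n\in\ZZ^n$, and put
\[
\Delta:=\sum_{i=1}^n[0,1]\,\bV_i,\qquad
\Delta^+:=\Delta\cap\ZZ^n,\qquad
\Lambda:=\sum_{i=1}^n\ZZ\,\bV_i .
\]
Let $f(\ux)=\sum_{P\in\Delta^+}a_P\ux^P$ have coefficients in
$\overline\FF_p$; negative exponents are allowed. Write $\FF_q$, with $q=p^m$,
for the field generated by the $a_P$, and put $\hat f=\sum\hat a_P\ux^P$, where
a hat denotes the Teichm\"uller lift. The zeta functions in the
Artin--Schreier--Witt tower of $f$ are governed by the Euler products
\[
L_f^*(\chi,s):=\prod_{\ux\in|\GG_{\mathrm m}^n/\FF_q|}
\Big(1-\chi\big(\Tr_{\QQ_{q^{\deg\ux}}/\QQ_p}\hat f(\hat\ux)\big)\,
s^{\deg\ux}\Big)^{-1}.
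\]
Here and below, $\chi:\ZZ_p\to\CC_p^\times$ is a nontrivial finite character,
and $p^{m_\chi}$ is its conductor.

Let $\calF(\Delta)\subset\overline\FF_p^{\Delta^+}$ be the set of
\emph{non-degenerate} $f$ with polytope $\Delta$. This means that $a_P\ne0$ at
each nonzero vertex $P$ of $\Delta$, and that for each face $\tau$ of $\Delta$
not containing the origin, the equation
\begin{equation}\label{eq:nondeg}
\sum_{P\in\tau\cap\ZZ^n}a_P\ux^P\cdot P=0\quad\text{in }\overline\FF_p^{\,n}
\end{equation}
has no solution $\ux\in(\overline\FF_p^\times)^n$. For $f\in\calF(\Delta)$,
Adolphson--Sperber \cite{AS} (when $m_\chi=1$) and Liu--Wei
\cite[Theorem~1.3]{LWei} proved that
\begin{equation}\label{eq:degree}
L(s):=L_f^*(\chi,s)^{(-1)^{n-1}}\ \text{ is a polynomial of degree }\
n!\,p^{n(m_\chi-1)}\Vol(\Delta).
\end{equation}

\begin{hypothesis}\label{hyp}
Let $D$ be the least positive integer with $D\ZZ^n\subset\Lambda$. Throughout
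the paper, $p>D$.
\end{hypothesis}

\begin{notation}
The \emph{coordinates} $Q_i$ of a point $Q\in\RR^n$ are always those given by
$Q=\sum Q_i\bV_i$. Points of $\ZZ^n$ thus have coordinates in $\frac1D\ZZ$. Let
$\Cone(\Delta)$ be the set of points with nonnegative coordinates, and put
$\MM(\Delta):=\Cone(\Delta)\cap\ZZ^n$ and $w(Q):=\max_iQ_i$. For $k\in\ZZ$, put
\[
\Delta_k^-:=\{Q\in\MM(\Delta)\mid w(Q)<k\},\qquad
\Delta_k^+:=\{Q\in\MM(\Delta)\mid w(Q)\le k\},
\]
and $\bx_k^\pm:=\#\Delta_k^\pm$. For a point $Q$ and a finite subset $A$ of
$\MM(\Delta)$, put
\[
h(Q):=\lfloor p\,w(Q)\rfloor-\lfloor w(Q)\rfloor,\qquad
h(A):=\sum_{Q\in A}h(Q).
\]
\end{notation}

\begin{theorem}\label{thm:L}
Under Hypothesis~\ref{hyp}, there is a nonempty Zariski open subset
$O_\Zar$ of $\calF(\Delta)$ with the following property. Let $f\in O_\Zar$, let
$\chi$ be any nontrivial finite character, and put $\mu:=p^{m_\chi-1}$. Then all
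$q$-adic slopes of $L_f^*(\chi,s)^{(-1)^{n-1}}$ lie in $[0,n)$, and for
$0\le i_1<n$ and $0\le i_2<\mu$:
\begin{enumerate}
\item the number of slopes in the open interval
$\big(i_1+\frac{i_2}{\mu},\,i_1+\frac{i_2+1}{\mu}\big)$ is
\[
\sum_{j=0}^{i_1}(-1)^j\binom nj
\big(\bx^-_{(i_1-j)\mu+i_2+1}-\bx^+_{(i_1-j)\mu+i_2}\big);
\]
\item the number of slopes equal to $i_1+\frac{i_2}{\mu}$ is
\[
\sum_{j=0}^{i_1}(-1)^j\binom nj
\big(\bx^+_{(i_1-j)\mu+i_2}-\bx^-_{(i_1-j)\mu+i_2}\big).
\]
\end{enumerate}
\end{theorem}

The second theorem concerns the \emph{characteristic power series}
$C(s)=C_f^*(\chi,s)$. It is defined by either of the equivalent identities
\begin{equation}\label{eq:LC}
C(s)=\prod_{j\ge0}L(q^js)^{\binom{n+j-1}{n-1}},\qquad
L(s)=\prod_{j=0}^nC(q^js)^{(-1)^j\binom nj}.
\end{equation}

\begin{definition}
Let $\NP(f,\chi)_C$ be the Newton polygon of $C_f^*(\chi,s)$ for the valuation
$v_\chi:=(p-1)p^{m_\chi-1}\val_q$, where $\val_q(q)=1$. The \emph{generic Newton
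polygon} $\GNP(\Delta)$ is the infimum of $\NP(f,\chi)_C$ over all
$f\in\calF(\Delta)$ and all $\chi$.
\end{definition}

\begin{theorem}\label{thm:GNP}
Under Hypothesis~\ref{hyp}, the points $\big(\bx_k^\pm,h(\Delta_k^\pm)\big)$ lie
on $\GNP(\Delta)$ for all $k\ge0$.
\end{theorem}

These are the two main theorems of Ren \cite{Ren}, who assumes $p>(n+4)D$ and
$p\nmid n!\Vol(\Delta)$. We know of no other proof. The closest related results
are the following.
\begin{itemize}
\item Liu and Wan \cite{LWan} introduced $T$-adic exponential sums, and showed
that if the usual Hodge bound is attained for one $\chi$, then it is attained
for all $\chi$.
\item Davis, Wan and Xiao \cite{DWX} treated one-variable polynomials, and Ren,
Wan, Xiao and Yu \cite{RWXY} extended their work to towers of higher rank.
\item Zhu \cite{Zhu} studied the generic slopes for rectangles when $p$ is large.
\end{itemize}

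The heart of \cite{Ren} is the nonvanishing of certain polynomials $H_k^\pm$ in
the coefficients of $f$. There it is proved for $k\le n+2$. The matrix is cut
into blocks indexed by residue classes, faces and ordered set partitions; an
induction compares lexicographic degrees across the blocks; and a double
induction evaluates each block. Larger $k$ are then reached by showing that
$\bx_k^\pm$ and $h(\Delta_k^\pm)$ are polynomials in $k$. Our argument treats all
$k$ at once, and it needs neither the faces and partitions, nor these inductions,
nor the interpolation. It has four steps.

\medskip
Step 1 (\S\ref{sec:dwork} and \S\ref{sec:IHP}): We reprove Ren's improved Hodge
bound. Whether $\NP(f,\chi)_C$ attains it at $\bx_k^\pm$ is decided by
$H_k^\pm(f)$, independently of $\chi$.

Step 2 (\S\ref{sec:GNP}): We deduce both theorems from $H_k^\pm\neq0$. A density
argument shows that the conditions $H_k^\pm(f)\ne0$ for $k\le n$ imply all the
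others.

Step 3 (\S\ref{sec:reduction} and \S\ref{sec:chain}): We replace each coordinate
$z$ by $(\lfloor pz\rfloor-\lfloor z\rfloor)/(p-1)$. If $f$ is supported on the
vertices of $\Delta$, this only permutes the columns of the relevant matrix. The
new exponents have denominator $p-1$, as in the ordinary case
$p\equiv1\pmod D$, and the improved Hodge bound becomes the usual one. The
triangle inequality then extracts one coefficient of the minor.

Step 4 (\S\ref{sec:AH}): This coefficient is a determinant of Artin--Hasse
coefficients. The generating series of its columns factor explicitly modulo $p$,
and the factorization shows that it is a unit.

\medskip
The only results on exponential sums that we quote are \eqref{eq:degree} and
Dwork's trace formula, but several ideas are borrowed. Step~1 is Ren's. So are
the use of conductor $p$ to reduce to finitely many $k$, the restriction to the
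vertices of $\Delta$, the permutation of the columns, and the selection of
monomials along chains of vertices. Isolating part of a Dwork minor by a convex
piecewise linear function is the principle behind the decomposition theorems of
Wan \cite{Wan} and Le \cite{Le}, and it is also used in \cite{Ren26}.
Lemma~\ref{lem:chain} is a standard property of Freudenthal's triangulation of
the cube; compare \cite{Lov}. The recurrence \eqref{eq:rec} is classical, and is
applied to determinants in \cite{RWXY,Ren}. A one-variable case of the
determinant in Lemma~\ref{lem:AH} was evaluated exactly by Schmidt \cite{Sch}.
What we add is the density argument in Step~2, the change of exponents in Step~3,
and the uniform treatment of the determinant in Step~4.

\section{Dwork's trace formula}\label{sec:dwork}

In this section we express the coefficients of $C_f^*(\chi,s)$ through the minors
of one matrix.

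\begin{notation}
Write the Artin--Hasse series as
\[
E(z):=\exp\Big(\sum_{r\ge0}\frac{z^{p^r}}{p^r}\Big)=\sum_{\nu\ge0}c_\nu z^\nu
\in\ZZ_p[\![z]\!],
\]
and put $c_\nu:=0$ for all real $\nu\notin\ZZ_{\ge0}$. Let $\pi$ and
$\widetilde a_P$, for $P\in\Delta^+$, be indeterminates. Define
$\widetilde e_Z\in\ZZ_p[\widetilde a_P;P\in\Delta^+][\![\pi]\!]$ by
\[
\prod_{P\in\Delta^+}E(\pi\widetilde a_P\ux^P)=\sum_{Z\in\ZZ^n}\widetilde e_Z\,\ux^Z .
\]
Given $f$, let $N$ be the matrix $(\widetilde e_{pQ-R})_{Q,R\in\MM(\Delta)}$
evaluated at $\widetilde a_P=\hat a_P$. Its submatrix with rows $A$ and columns
$A'$ is $N_{A,A'}$. Let $\sigma$ be the Frobenius of $\ZZ_q[\![\pi]\!]$ that fixes
$\pi$. Finally, let $\pi_\chi\in\CC_p$ be the element of positive valuation with
$E(\pi_\chi)=\chi(1)$, so that $v_\chi(\pi_\chi)=1/m$.
\end{notation}

\begin{theorem}[Analytic trace formula {\cite[Theorem~4.8]{LWan}}]
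The series $C_f^*(\chi,s)$ is entire, and it is the value at $\pi=\pi_\chi$ of the
Fredholm determinant
\[
\det\big(I-s\,\sigma^{m-1}(N)\cdots\sigma(N)N\big)=\sum_{\ell\ge0}u_\ell(\pi)s^\ell .
\]
\end{theorem}

By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
u_\ell(\pi)=(-1)^\ell\sum_{A_0,\dots,A_{m-1}}\ \prod_{j=0}^{m-1}
\sigma^j\big(\det N_{A_{j+1},A_j}\big),
\end{equation}
where the $A_j$ run over the $\ell$-element subsets of $\MM(\Delta)$ and
$A_m:=A_0$. (The basis used in \cite{LWan} is $\pi^{w(Q)}\ux^Q$. This conjugates
$N$ by a diagonal matrix, which changes no term of \eqref{eq:CB}.)

\section{The improved Hodge polygon}\label{sec:IHP}

We now bound $\NP(f,\chi)_C$ from below and decide when the bound is attained. The
following function serves both here and in \S\ref{sec:nonvanishing}.

\begin{lemma}\label{lem:theta}
The map
\[
\theta:\tfrac1D\ZZ\to\tfrac1{p-1}\ZZ,\qquad
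\theta(z):=\frac{\lfloor pz\rfloor-\lfloor z\rfloor}{p-1},
\]
is strictly increasing, fixes the integers, and satisfies
$\theta(z+1)=\theta(z)+1$.
\end{lemma}

\begin{proof}
The last two claims are clear. Since $p/D>1$, the integers $\lfloor pj/D\rfloor$
for $0\le j\le D-1$ are strictly increasing and less than $p-1$. Hence
$\theta(0)<\theta(1/D)<\dots<\theta(1)$.
\end{proof}

\begin{definition}
The \emph{improved Hodge polygon} $\IHP(\Delta)$ is the convex polygon starting at
the origin whose slopes are the numbers $h(Q)$, $Q\in\MM(\Delta)$. Its height at
an integer $\ell\ge0$ is the minimum of $h(A)$ over the $\ell$-element subsets $A$
of $\MM(\Delta)$.
\end{definition}

Since $h(Q)=(p-1)\theta(w(Q))$, Lemma~\ref{lem:theta} gives
\begin{equation}\label{eq:level}
\Delta_k^-=\{Q\mid h(Q)<k(p-1)\},\qquad \Delta_k^+=\{Q\mid h(Q)\le k(p-1)\}.
\end{equation}
So for $\ell=\bx_k^\pm$ the minimum is attained by $A=\Delta_k^\pm$ and by no other
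set.

\begin{lemma}\label{lem:entry}
For $Q,R\in\MM(\Delta)$ we have
$\val_\pi(\widetilde e_{pQ-R})\ge\lfloor p\,w(Q)\rfloor-\lfloor w(R)\rfloor$.
\end{lemma}

\begin{proof}
If $\pi^d$ occurs in $\widetilde e_{pQ-R}$, then $pQ-R$ is a sum of $d$ points of
$\Delta$. Hence $p\,w(Q)\le d+w(R)$. Take integer parts.
\end{proof}

\begin{notation}\hfill
\begin{enumerate}
\item By Lemma~\ref{lem:entry}, the determinant
$\det(\widetilde e_{pQ-R})_{Q,R\in\Delta_k^\pm}$ is divisible by
$\pi^{h(\Delta_k^\pm)}$. Let $H_k^\pm\in\FF_p[\widetilde a_P;P\in\Delta^+]$ be the
coefficient of this power of $\pi$, reduced modulo $p$. Its value at
$\widetilde a_P=a_P$ is written $H_k^\pm(f)$. An empty determinant is $1$.
\item Let $G(s)$ be an entire series with $G(0)=1$. Let $\Gamma_k^-(G)$ be the pair
formed by the number and the sum of those $v_\chi$-slopes of $G$ that are
$<k(p-1)$. Define $\Gamma_k^+(G)$ in the same way with $\le$. Both pairs are
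vertices of the Newton polygon of $G$, endpoints being counted as vertices.
\end{enumerate}
\end{notation}

\begin{proposition}\label{prop:criterion}
For all $f\in\calF(\Delta)$ and all $\chi$, the polygon $\NP(f,\chi)_C$ lies on or
above $\IHP(\Delta)$. Moreover, for each $k\ge0$ and each sign,
\[
H_k^\pm(f)\neq0\quad\Longleftrightarrow\quad
\Gamma_k^\pm\big(C_f^*(\chi,s)\big)=\big(\bx_k^\pm,h(\Delta_k^\pm)\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:entry}, the term of \eqref{eq:CB} indexed by
$A_0,\dots,A_{m-1}$ is divisible by $\pi^{h(A_0)+\dots+h(A_{m-1})}$. This gives the
lower bound.

Let $\ell=\bx_k^\pm$. Only the term with every $A_j=\Delta_k^\pm$ has the smallest
exponent, so
\[
\pi^{-mh(\Delta_k^\pm)}u_\ell(\pi)\equiv(-1)^\ell\prod_{j=0}^{m-1}H_k^\pm(f)^{p^j}
\pmod{p,\pi}.
\]
Therefore $H_k^\pm(f)\ne0$ if and only if
\begin{equation}\label{eq:touch}
v_\chi\big(u_\ell(\pi_\chi)\big)=h(\Delta_k^\pm).
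\end{equation}
If \eqref{eq:touch} holds, the two polygons meet at $\ell$. By convexity, the first
$\ell$ slopes of $\NP(f,\chi)_C$ are then at most the $\ell$-th slope of
$\IHP(\Delta)$, and the others are at least the $(\ell+1)$-st slope of
$\IHP(\Delta)$. By \eqref{eq:level}, this gives
$\Gamma_k^\pm(C)=(\ell,h(\Delta_k^\pm))$. Conversely, this equality makes
$(\ell,h(\Delta_k^\pm))$ a vertex of $\NP(f,\chi)_C$, which implies
\eqref{eq:touch}.
\end{proof}

\section{The generic Newton polygon}\label{sec:GNP}

In this section we derive both theorems from the following statement, whose proof
occupies \S\ref{sec:nonvanishing}.

\begin{proposition}\label{prop:main}
For every $k\ge0$, the polynomials $H_k^-$ and $H_k^+$ are nonzero.
\end{proposition}

We first check, by the usual dimension count, that a generic $f$ is
non-degenerate.

\begin{lemma}\label{lem:dense}
The set $\calF(\Delta)$ contains a nonempty Zariski open subset of
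$\overline\FF_p^{\Delta^+}$.
\end{lemma}

\begin{proof}
Let $\tau$ be a $d$-dimensional face not containing the origin, and let $W$ be the
variety of pairs $(f,\ux)$, with $\ux$ in the torus, that satisfy
\eqref{eq:nondeg}. As $p\nmid D$, the $\bV_i$ remain a basis modulo $p$, so the
vertices of $\tau$ have rank $d+1$ modulo $p$. For fixed $\ux$, equation
\eqref{eq:nondeg} therefore imposes at least $d+1$ independent linear conditions
on $f$. Hence $\dim W\le\#\Delta^++n-d-1$. For fixed $f$, the set of solutions is
stable under the $(n-d)$-dimensional subgroup of the torus on which the characters
$\ux^P$, $P\in\tau\cap\ZZ^n$, all agree. So the $f$ that admit a solution lie in a
closed set of dimension at most $\#\Delta^+-1$. Remove these finitely many closed
sets and the hyperplanes $a_P=0$.
\end{proof}

\begin{lemma}\label{lem:finite}
Assume Proposition~\ref{prop:main}, and put
\[
O_\Zar:=\{f\in\calF(\Delta)\mid H_k^-(f)H_k^+(f)\ne0\text{ for }0\le k\le n\}.
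\]
Then $O_\Zar$ is Zariski dense in $\overline\FF_p^{\Delta^+}$, and
$H_k^\pm(f)\ne0$ for all $f\in O_\Zar$ and all $k\ge0$.
\end{lemma}

\begin{proof}
Density follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:dense}.

Take $\chi$ of conductor $p$ and $f\in O_\Zar$. All slopes of $L$ and $C$ are
nonnegative, and the substitution $s\mapsto q^js$ adds $j(p-1)$ to each
$v_\chi$-slope. So by \eqref{eq:LC}, for every $K$ the families
$(\Gamma_k^\pm(L))_{0\le k\le K}$ and $(\Gamma_k^\pm(C))_{0\le k\le K}$ determine
each other, by formulas that do not involve $f$. By
Proposition~\ref{prop:criterion}, both families are independent of $f\in O_\Zar$
when $K=n$.

For $k\ge1$ the set $\Delta_k^-$ represents $\ZZ^n/k\Lambda$, so
$\bx_k^-=k^n\Vol(\Delta)$; this also holds for $k=0$. Hence the number of
$v_\chi$-slopes of $L$ below $n(p-1)$ is
\begin{equation}\label{eq:count}
\sum_{j=0}^n(-1)^j\binom nj\bx_{n-j}^-
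=\Vol(\Delta)\sum_{j=0}^n(-1)^j\binom nj(n-j)^n=n!\Vol(\Delta).
\end{equation}
By \eqref{eq:degree} these are all the slopes of $L$. Thus
$\Gamma_k^\pm(L)=\Gamma_n^-(L)$ for $k\ge n$. It follows that for every $k$ the
pairs $\Gamma_k^\pm(L)$, and with them the pairs $\Gamma_k^\pm(C)$, are independent
of $f\in O_\Zar$.

By Proposition~\ref{prop:criterion}, each $H_k^\pm$ therefore vanishes either
everywhere or nowhere on $O_\Zar$. A nonzero polynomial cannot vanish on a dense
set.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:GNP}}]
By Proposition~\ref{prop:criterion}, every $\NP(f,\chi)_C$ has height at least
$h(\Delta_k^\pm)$ at $\bx_k^\pm$. By the same proposition and
Lemma~\ref{lem:finite}, equality holds for $f\in O_\Zar$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:L}}]
Let $f\in O_\Zar$ and $k\in\ZZ$. By Proposition~\ref{prop:criterion} and
Lemma~\ref{lem:finite}, exactly $\bx_k^-$ of the $q$-adic slopes of $C$ are
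$<k/\mu$, and exactly $\bx_k^+$ are $\le k/\mu$. By \eqref{eq:LC}, the
corresponding numbers for $L$ are
\[
d_k^\pm:=\sum_{j=0}^n(-1)^j\binom nj\bx^\pm_{k-j\mu}.
\]
For $k=i_1\mu+i_2$, the numbers sought in (1) and (2) are $d_{k+1}^--d_k^+$ and
$d_k^+-d_k^-$. The terms with $j>i_1$ vanish in both, which gives the stated
formulas. Finally, the computation \eqref{eq:count} gives
$d^-_{n\mu}=n!\mu^n\Vol(\Delta)=\deg L$, so every slope lies in $[0,n)$.
\end{proof}

\section{Nonvanishing of the leading coefficients}\label{sec:nonvanishing}

It remains to prove Proposition~\ref{prop:main}. We reduce it to two elementary
lemmas and then prove them.

\subsection{Proof of Proposition~\ref{prop:main} assuming Lemmas~\ref{lem:chain}
and~\ref{lem:AH}}\label{sec:reduction}

\begin{notation}
Let $J$ be the set of nonempty subsets of $\{1,\dots,n\}$. The nonzero vertices of
$\Delta$ are the points $\bV_S:=\sum_{i\in S}\bV_i$, $S\in J$. A
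\emph{decomposition} of $X\in\RR^n$ is a vector $y\in\RR_{\ge0}^J$ with
$X=\sum_Sy_S\bV_S$. Put
\[
\rho(X):=\sum_{i<j}|X_i-X_j|.
\]
We call $B\subset\RR_{\ge0}^J$ a \emph{lower set} if $y-\alpha\in B$ whenever
$y\in B$, $\alpha\in\ZZ_{\ge0}^J$ and $y-\alpha\in\RR_{\ge0}^J$.
\end{notation}

\begin{lemma}\label{lem:chain}
Let $X\in\Cone(\Delta)$.
\begin{enumerate}
\item There is exactly one decomposition $\kappa(X)$ of $X$ whose support is a chain
under inclusion. Its entries are differences of the numbers $0,X_1,\dots,X_n$, and
they add up to $w(X)$.
\item Every decomposition $y$ of $X$ satisfies $\sum_Sy_S\,\rho(\bV_S)\ge\rho(X)$,
with equality if and only if $y=\kappa(X)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:AH}
For every finite lower set $B\subset\big(\frac1{p-1}\ZZ_{\ge0}\big)^J$ we have
\[
\det\Big(\prod_{S\in J}c_{py_S-y'_S}\Big)_{y,y'\in B}\not\equiv0\pmod p .
\]
\end{lemma}

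\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $A:=\Delta_k^\pm$ and let $t$ be a variable. Reduce modulo $p$, substitute
$\widetilde a_{\bV_S}=t^{\rho(\bV_S)}$ for $S\in J$, and set all other
$\widetilde a_P$ equal to $0$. Then $\widetilde e_Z$ becomes
\begin{equation}\label{eq:eps}
\varepsilon_Z:=\sum_\nu\ \prod_{S\in J}c_{\nu_S}\big(\pi t^{\rho(\bV_S)}\big)^{\nu_S}
\in\FF_p[\pi,t],
\end{equation}
where $\nu$ runs over the decompositions of $Z$ with integer entries. We use
\eqref{eq:eps} to define $\varepsilon_Z$ for all $Z\in\RR^n$; it is zero unless
$Z\in\Lambda$. It suffices to show that $\det(\varepsilon_{pQ-R})_{Q,R\in A}$
contains a monomial of degree $h(A)$ in $\pi$.

\medskip\noindent\emph{Change of exponents.}
Extend $\theta$ to $\ZZ^n$ by applying it to each coordinate. By
Lemma~\ref{lem:theta}, this map is injective and commutes with translation by
$\Lambda$, and
\begin{equation}\label{eq:hodge}
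h(A)=(p-1)\sum_{X\in\theta(A)}w(X).
\end{equation}
For $R\in A$ we have $(p-1)\theta(R)\in\Lambda$, so $R^*:=pR-(p-1)\theta(R)$ lies in
$\ZZ^n$. Its coordinates are $\lfloor R_i\rfloor+\{pR_i\}$, where braces denote the
fractional part. As $p\nmid D$, this number determines $R_i$, and it has the same
floor and the same ceiling as $R_i$. Hence $R\mapsto R^*$ permutes $A$.

For $Q,R\in A$, compare the two points
\begin{align*}
pQ-R^*&=p(Q-R)+(p-1)\theta(R),\\
p\theta(Q)-\theta(R)&=p\big(\theta(Q)-\theta(R)\big)+(p-1)\theta(R).
\end{align*}
If $Q-R\in\Lambda$, then $\theta(Q)-\theta(R)=Q-R$ and the two points coincide. If
$Q-R\notin\Lambda$, then $\theta(Q)-\theta(R)\notin\Lambda$ by injectivity. In that
case neither point is in $\Lambda$, because all coordinates have denominators prime
to $p$. In both cases $\varepsilon_{pQ-R^*}=\varepsilon_{p\theta(Q)-\theta(R)}$.
Therefore
\begin{equation}\label{eq:straight}
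\det(\varepsilon_{pQ-R})_{Q,R\in A}=\pm\det(\varepsilon_{pX-Y})_{X,Y\in\theta(A)} .
\end{equation}

\medskip\noindent\emph{The lowest power of $t$.}
Let $X,Y\in\theta(A)$. If $\nu$ is a decomposition of $pX-Y$, then $\nu+\kappa(Y)$ is
a decomposition of $pX$. Lemma~\ref{lem:chain}(2), applied to $pX$ and to $Y$, gives
\[
\sum_S\nu_S\,\rho(\bV_S)\ge p\rho(X)-\rho(Y),
\]
with equality exactly when $\nu=p\kappa(X)-\kappa(Y)$. The entries of this last
vector add up to $p\,w(X)-w(Y)$. Hence
\[
\varepsilon_{pX-Y}=t^{p\rho(X)-\rho(Y)}\,\pi^{p\,w(X)-w(Y)}
\prod_{S\in J}c_{p\kappa(X)_S-\kappa(Y)_S}+(\text{higher powers of }t).
\]
This remains true when $p\kappa(X)-\kappa(Y)\notin\ZZ_{\ge0}^J$, since the product is
then zero. Put $B:=\kappa(\theta(A))$, and note that $\kappa$ is injective. Taking
the powers of $t$ and $\pi$ out of the rows and columns and using \eqref{eq:hodge},
we find that the coefficient of $t^{(p-1)\sum_X\rho(X)}$ in \eqref{eq:straight} is
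\[
\pm\,\pi^{h(A)}\det\Big(\prod_{S\in J}c_{py_S-y'_S}\Big)_{y,y'\in B}.
\]

By Lemma~\ref{lem:chain}(1), the vectors in $B$ have entries in
$\frac1{p-1}\ZZ_{\ge0}$. So Lemma~\ref{lem:AH} finishes the proof once we know that
$B$ is a lower set. Let $y=\kappa(\theta(Q))$ with $Q\in A$, let
$\alpha\in\ZZ_{\ge0}^J$ satisfy $y-\alpha\in\RR_{\ge0}^J$, and put
$Q':=Q-\sum_S\alpha_S\bV_S$. Then $y-\alpha$ is a decomposition of $\theta(Q')$
supported on a chain. Thus $\theta(Q')\in\Cone(\Delta)$ and
$y-\alpha=\kappa(\theta(Q'))$. By Lemma~\ref{lem:theta} we have $Q'\in\MM(\Delta)$,
and clearly $w(Q')\le w(Q)$. Hence $Q'\in A$ and $y-\alpha\in B$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chain}}\label{sec:chain}

(1) Suppose that $X=\sum_{r=1}^\ell y_r\bV_{S_r}$, with
$S_1\supsetneq\dots\supsetneq S_\ell$ in $J$ and all $y_r>0$. Then the partial sums
$y_1+\dots+y_r$ are the distinct nonzero coordinates of $X$ in increasing order,
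and
\[
S_r=\{i\mid X_i\ge y_1+\dots+y_r\}.
\]
Conversely, these rules define such an expression for any $X\in\Cone(\Delta)$. All
the claims follow.

(2) For $i<j$, the triangle inequality gives
\[
|X_i-X_j|=\Big|\sum_{S\ni i,\ S\not\ni j}y_S-\sum_{S\ni j,\ S\not\ni i}y_S\Big|
\le\sum_{S\in J}y_S\,\big|(\bV_S)_i-(\bV_S)_j\big| .
\]
Summing over $i<j$ proves the inequality. It is strict exactly when the support of
$y$ contains sets $S,S'$ with both $S\setminus S'$ and $S'\setminus S$ nonempty, that
is, when the support is not a chain. \qed

\subsection{Proof of Lemma~\ref{lem:AH}}\label{sec:AH}

We work over $\FF_p$. Since $py\equiv y\pmod{\ZZ^J}$, the $(y,y')$ entry is zero
unless $y\equiv y'\pmod{\ZZ^J}$. We may therefore assume that $B$ lies in one class
modulo $\ZZ^J$. Write $B=\frac{b}{p-1}+B_0$, where $b\in\{0,\dots,p-2\}^J$ and
$B_0\subset\ZZ_{\ge0}^J$ is a lower set. For integers $a<p$, put
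\[
F_a(z):=\sum_{i\ge0}c_{a+pi}\,z^i\in\FF_p[\![z]\!].
\]
The entry indexed by $\alpha,\beta\in B_0$ is $\prod_Sc_{b_S-\beta_S+p\alpha_S}$. This
is the coefficient of $z^\alpha:=\prod_Sz_S^{\alpha_S}$ in
\[
G_\beta:=\prod_{S\in J}F_{b_S-\beta_S}(z_S).
\]

Let $\lambda(z):=z+z^p+z^{p^2}+\cdots$. The equation $zE'(z)=\lambda(z)E(z)$ says that
\begin{equation}\label{eq:rec}
\nu c_\nu=c_{\nu-1}+c_{\nu-p}+c_{\nu-p^2}+\cdots\qquad(\nu\in\ZZ).
\end{equation}
Take $\nu=a+pi$, multiply by $z^i$ and sum over $i\ge0$. Since $c_{a+pi}=0$ for $i<0$,
we obtain $aF_a=F_{a-1}+\lambda F_a$, that is, $F_{a-1}=(a-\lambda)F_a$. Consequently
\[
G_\beta=G_0\prod_{S\in J}\ \prod_{i=0}^{\beta_S-1}\big(b_S-i-\lambda(z_S)\big).
\]
Write $\lambda^\beta:=\prod_S\lambda(z_S)^{\beta_S}$. Then $G_\beta$ is
$\pm G_0\lambda^\beta$ plus an $\FF_p$-linear combination of the series
$G_0\lambda^\gamma$ with $0\le\gamma\le\beta$ entrywise and $\gamma\ne\beta$. All these
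$\gamma$ belong to $B_0$. So replacing every $G_\beta$ by $G_0\lambda^\beta$ is a
triangular change of columns, and it alters the determinant at most by a sign.

Now $G_0\lambda^\beta$ is $z^\beta$ times a power series with constant term
$\prod_Sc_{b_S}=\prod_S1/b_S!$, which is nonzero in $\FF_p$. If $B_0$ is listed in order
of increasing $\sum_S\beta_S$, the new matrix is therefore triangular with nonzero
diagonal entries. \qed

\end{document}
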